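\documentclass{amsart}
\usepackage{amssymb,amsmath,latexsym}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\mbA}{\mathbf{A}}
\newcommand{\mbB}{\mathbf{B}}

\title{Basis-Exchange Properties of Matroids with Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Farber's conjecture on basis pair graphs and White's conjectures on
  symmetric exchanges hold for paving matroids, but Larson has shown
  that they fail in general.  We prove them for all rank-$r$ matroids
  of girth at least $r-2$.  For Farber's conjecture, and for White's
  with two bases, girth $r-3$ suffices; Larson's counterexample has
  girth $r-5$.  We also prove Farber's conjecture whenever the girth
  and the cogirth sum to at least $r+3$, a bound that is optimal up to
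  an additive constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{girth} $g(M)$ of a matroid $M$ is the least size of a
circuit, and its \emph{cogirth} is $g(M^*)$.  Following
S.~Rajpal~\cite{rajpal}, a matroid of rank $r$ is \emph{$t$-paving} if
$g(M)>r-t$.  Thus, the $1$-paving matroids are the paving matroids,
and among them are the sparse paving matroids.  For each $t$, the
class of $t$-paving matroids is minor-closed.  The matroid of a
parity-check matrix is $t$-paving precisely when the minimum distance
of the code is within $t$ of the Singleton bound.

J.~Bonin~\cite{bonin} proved five basis-exchange conjectures for
sparse paving matroids.  Two of them concern cyclic orderings and are
not treated here.  The other three assert that certain graphs are
connected.  Since these three are now known to fail for some matroids,
we ask how far from paving a matroid can be and still satisfy them.

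The vertices of the \emph{basis pair graph} $G(M)$ are the ordered
partitions $(A_1,A_2,A_3)$ of $E(M)$ in which $A_1$ and $A_2$ are
bases.  Two vertices are adjacent if they differ by switching two
elements that lie in different parts.  (We regard a graph with no
vertices as connected.)  The first conjecture is due to
M.~Farber~\cite{farber}.

\begin{conj}\label{conj:farber}
  The graph $G(M)$ is connected.
\end{conj}

A \emph{symmetric exchange} replaces bases $B$ and $B'$ by bases of
the form $(B-e)\cup f$ and $(B'-f)\cup e$, where $e\in B-B'$ and $f\in
B'-B$.  Let $k\geq 2$ and let $S$ be a multiset of $k\,r(M)$ elements
of $E(M)$.  Let $G_M(S)$ be the graph on the multisets of $k$ bases
whose multiset union is $S$, with an edge for each symmetric exchange.
Define $G'_M(S)$ in the same way using $k$-tuples of bases.  The next
two conjectures are due to N.~White~\cite{white}.

\begin{conj}\label{conj:white}
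  For all $k$ and $S$, the graph $G_M(S)$ is connected.
\end{conj}

\begin{conj}\label{conj:white2}
  For all $k$ and $S$, the graph $G'_M(S)$ is connected.
\end{conj}

Conjecture~\ref{conj:white} says that the toric ideal of $M$ is
generated by the binomials of symmetric exchanges, and it follows from
Conjecture~\ref{conj:white2}.  Taking complements of bases shows that,
for each $k$, Conjecture~\ref{conj:white2} holds for $M$ if and only
if it holds for $M^*$.

Conjecture~\ref{conj:white} was proven for graphic matroids by
J.~Blasiak~\cite{blasiak}, in rank three by K.~Kashiwabara~\cite{kk},
and for strongly base-orderable matroids by M.~Laso\'n and
M.~Micha{\l}ek~\cite{lm}.  Bonin's theorems have been extended in
several steps.  K.~B\'erczi and T.~Schwarcz~\cite{bs} settled the case
$k=2$ for split matroids, a class that contains the paving matroids.
Building on~\cite{hmw}, Y.-C.~Yu and C.~H.~Yuen~\cite{yy} proved
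Conjecture~\ref{conj:white2} for paving matroids.  Y.~Bai and
S.~Zhang~\cite{bz} and E.~Ercan~\cite{ercan} proved it for split
matroids.  Ercan's paper, which uses computer certificates for its
finite results, covers further classes, among them regular matroids,
matroids of rank at most five and, when $k=2$, matroids of rank at
most eight.  In the other direction, M.~Larson~\cite{larson} found a
binary matroid of rank nine for which all three conjectures fail.

We prove the following for a matroid $M$ of rank $r$.
\begin{enumerate}
\item If the simplification of $M$ is $3$-paving, that is, has girth
  at least $r-2$, then Conjectures~\ref{conj:farber}--\ref{conj:white2}
  hold for $M$ and $M^*$ (Theorems~\ref{thm:white}
  and~\ref{thm:farber}).
\item If the simplification of $M$ is $4$-paving, then
  Conjecture~\ref{conj:farber} and the case $k=2$ of
  Conjecture~\ref{conj:white2} hold for $M$ and $M^*$
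  (Theorems~\ref{thm:pairs} and~\ref{thm:farber}).
\item If $g(M)+g(M^*)\geq r+3$, then Conjecture~\ref{conj:farber}
  holds for $M$ (Theorem~\ref{thm:sum}).
\end{enumerate}
The class in (1) contains all paving matroids and all matroids of rank
at most five; it neither contains nor is contained in the class of
split matroids.  No computation is used.  Larson's matroid is
$6$-paving, and its girth and cogirth sum to $r-1$.  So the three
hypotheses can be weakened by at most two, one, and three,
respectively.  We do not determine the exact thresholds.

Section~\ref{sec:min} describes, in an arbitrary matroid, two tuples
of bases that are as close as possible while lying in different
components.  They give a ring of alternating circuits and cocircuits.
The shortest such ring is an analogue of the four circuit-hyperplanes
in Bonin's proofs.  Related configurations occur in~\cite{bs,bz,yy},
and the double count in Theorem~\ref{thm:sum} is akin to one
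in~\cite{yy}.  Encoding tuples by common bases of two matroids is also
used in~\cite{ercan}.  In Section~\ref{sec:proofs} we vary the ring
until a small circuit appears.  Section~\ref{sec:sharp} discusses how
much girth is needed.

For matroid terminology see J.~Oxley~\cite{ox}.  We write $[k]$ for
$\{1,\ldots,k\}$.  A circuit is \emph{nontrivial} if it has at least
three elements.  By \emph{orthogonality} we mean the fact that a
circuit and a cocircuit cannot have exactly one element in common.

\section{Minimal Obstructions}\label{sec:min}

In this section, $N$ is a rank-$r$ matroid whose ground set $E$ is the
union of $k$ disjoint bases.  A \emph{partition} is a $k$-tuple
$\mbA=(A_1,\ldots,A_k)$ of disjoint bases of $N$.  Two partitions are
\emph{equivalent} if a sequence of symmetric exchanges takes one to
the other.  We assume that not all partitions are equivalent.

Call $(\mbA,\mbB,j)$ \emph{critical} if $\mbA$ and $\mbB$ are
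inequivalent partitions, $j\in[k]$, and, subject to this,
\begin{equation*}
  s=\sum_{h\ne j}|A_h-B_h|
\end{equation*}
is least.  If $s$ were at most one, then $\mbA$ and $\mbB$ would
differ by at most one symmetric exchange, so $s\geq 2$.  For $h\neq
j$, set $I_h=A_h\cap B_h$.  Let $Z$ be the set of elements in none of
the sets $I_h$, so $|Z|=r+s$.  Below, the subscript $i$ is read modulo
$s$.

\begin{lemma}\label{lem:ring}
  Let $(\mbA,\mbB,j)$ be critical.  There are indices $h_i\ne j$,
  elements $x_i,y_i\in Z$, circuits $C_i\subseteq Z$, and cocircuits
  $D_i$, for $i\in[s]$, with the following properties.
  \begin{enumerate}
  \item[(a)] For $h\ne j$, we have $A_h-B_h=\{x_i:h_i=h\}$ and
    $B_h-A_h=\{y_i:h_i=h\}$.  The elements $x_i$ and $y_i$ are
    parallel in $N/I_{h_i}$.
  \item[(b)] The circuit in $A_j\cup x_i$ and the circuit in $B_j\cup
    y_{i-1}$ are both $C_i$.  The complement of $D_i$ is
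    $\cl(A_{h_i}-x_i)=\cl(B_{h_i}-y_i)$.  Thus, $x_i\in C_i\cap D_i$
    and $y_i\in C_{i+1}\cap D_i$.
  \item[(c)] Replacing $x_i$ by any element of $C_i\cap D_i$, or $y_i$
    by any element of $C_{i+1}\cap D_i$, gives a critical triple with
    the same sets $I_h$, the same circuits, and the same cocircuits.
  \item[(d)] An element of $D_i\cap(C_i\cup C_{i+1})$ is in just one
    of the circuits $C_l$, and in no $D_l$ with $l\ne i$ and
    $h_l=h_i$.
  \item[(e)] For some $i$, the set $C_i\cap D_{i-1}\cap D_i$ is empty.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We define two matroids of rank $s$ on $Z\times([k]-j)$.  Let $N_1$
  be the direct sum, over $h\ne j$, of a copy of $(N/I_h)|Z$ on
  $Z\times\{h\}$.  Obtain $N_2$ from $(N|Z)^*$ by replacing each
  element $e$ by parallel copies $(e,h)$.  A common basis $T$ of $N_1$
  and $N_2$ gives a partition: for $h\ne j$, its $h$-th basis is
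  $I_h\cup\{e:(e,h)\in T\}$, and its $j$-th basis is the rest of $Z$.
  Let $P$ and $Q$ be the common bases that give $\mbA$ and $\mbB$.  By
  the minimality of $s$, common bases that intersect give equivalent
  partitions.  Hence no common basis meets both $P$ and $Q$.

  Form a digraph on $P\cup Q$.  For $p\in P$ and $q\in Q$, draw an arc
  from $p$ to $q$ if $(P-p)\cup q$ is a basis of $N_1$, and an arc
  from $q$ to $p$ if it is a basis of $N_2$.  Every vertex has an
  outgoing arc, so there is a shortest directed cycle; let $V$ be its
  vertex set.  This cycle has no chord, so the arcs in either
  direction contain a unique perfect matching of $V$.  By the standard
  lemma on unique matchings in exchange
  graphs~\cite[Theorem~39.13]{schrijver}, the symmetric difference of
  $P$ and $V$ is a common basis.  It meets $Q$, so it misses $P$.
  Thus, $V=P\cup Q$ and the digraph is a single cycle.

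  It follows that we can write the elements of $P$ as $p_i=(x_i,h_i)$
  and those of $Q$ as $q_i=(y_i,h_i)$, with $p_i$ parallel to $q_i$ in
  $N_1$ and to $q_{i-1}$ in $N_2$.  This gives (a) and (b).  The
  fundamental cocircuits of $p_i$ with respect to $P$ are $(D_i\cap
  Z)\times\{h_i\}$ in $N_1$ and $C_i\times([k]-j)$ in $N_2$.

  Let $e\in C_i\cap D_i$ and set $p=(e,h_i)$.  Then $P'=(P-p_i)\cup p$
  is a common basis.  It meets $P$ since $s\geq 2$, so the partitions
  given by $P'$ and $Q$ are inequivalent and the argument above
  applies to them.  The parallel pairs that do not involve $p_i$ are
  still present, so $p$ is parallel to $q_i$ in $N_1$ and to $q_{i-1}$
  in $N_2$.  Thus, $p$ is parallel or equal to $p_i$ in both matroids,
  and so lies in the same cocircuits.  This, with the symmetric
  argument for $q_i$, gives (c) and (d).

  If (e) failed, then by (c) we could take $x_i=y_{i-1}$ for all $i$.
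  Then $A_j=B_j$, so the triple $(\mbA,\mbB,h_1)$ would contradict the
  minimality of $s$.
\end{proof}

Call $C_i$ \emph{clean} if $C_i\cap D_{i-1}\cap D_i=\emptyset$.  By
orthogonality, each of $C_i\cap D_{i-1}$ and $C_i\cap D_i$ has at
least two elements, so a clean circuit has at least four.  If $k=2$,
then every $C_i$ is clean by (d).

By (c), we can choose $x_i\ne y_{i-1}$ for all $i$, and from now on we
do.  By (d), the $2s$ elements $x_i$ and $y_i$ are then distinct; we
call them the \emph{corners}.  Set $I=A_j\cap B_j$.  Thus, $I$
consists of the $r-s$ elements of $Z$ that are not corners, and
$C_i\subseteq I\cup\{x_i,y_{i-1}\}$.  The next lemma moves the corners
out of $Z$ while keeping $I$ fixed.

\begin{lemma}\label{lem:swap}
  There are $2s$ distinct elements $x'_i,y'_i\in I_{h_i}$, for
  $i\in[s]$, with these properties.
  \begin{enumerate}
  \item[(a)] The four elements $x_i,x'_i,y_i,y'_i$ lie in a common
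    circuit, so no two of them are parallel.
  \item[(b)] For any set of corners, letting each corner $w$ in the
    set trade places with $w'$ gives a critical triple with the same
    set $I$.
  \item[(c)] Among these triples, $C_i$ depends only on the choices
    made at $x_i$ and $y_{i-1}$, and $D_i$ only on those made at $x_i$
    and $y_i$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $P_i$ be the circuit in $I_{h_i}\cup\{x_i,y_i\}$.  Let $K_i$ be
  the cocircuit whose complement is $\cl(B_j-x_i)=\cl(A_j-y_{i-1})$.
  The corners in $K_i$ are exactly $x_i$ and $y_{i-1}$.  By
  orthogonality, we can choose
  \begin{equation*}
    x'_i\in I_{h_i}\cap P_i\cap K_i \qquad\text{and}\qquad
    y'_i\in I_{h_i}\cap P_i\cap K_{i+1}.
  \end{equation*}

  Switching $x_i\in B_j$ with $x'_i\in B_{h_i}$ is a symmetric
  exchange.  Let $\mbB'$ be the result.  The triple $(\mbA,\mbB',j)$
  is critical, it has the same set $I$, and its corners are the old
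  ones with $x'_i$ in place of $x_i$.  Each $P_l$ is the fundamental
  circuit of $y_l$ with respect to $A_{h_l}$, and each $K_l$ is the
  fundamental cocircuit of $y_{l-1}$ with respect to $A_j$.  Since
  $\mbA$ has not changed, neither have these sets, nor has the cyclic
  order of the corners.  For the same reason, $C_l$ and $D_l$ are
  unchanged for $l\neq i$.

  As $x'_i$ is now a corner, it is in no $K_l$ with $l\ne i$, and in
  no $P_l$ with $l\ne i$ and $h_l=h_i$.  So it differs from the other
  chosen elements, which therefore remain valid choices for the new
  triple.  The same argument, with $\mbA$ and $\mbB$ interchanged,
  applies to $y_i$.  Iterating gives the lemma.
\end{proof}

\begin{lemma}\label{lem:two}
  The matroid $N$ has a nontrivial circuit with at most $r-s$
  elements.  If $k=2$, it has one with at most $r+4-3s$ elements.
\end{lemma}

\begin{proof}
  Some $C_i$ is clean, and so nontrivial.  Take $l\ne i$.  If $C_l$ is
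  the parallel pair $\{x_l,y_{l-1}\}$, replace $x_l$ by $x'_l$.  This
  leaves $C_i$ unchanged, and it makes $C_l$ nontrivial because $x'_l$
  is not parallel to $x_l$.  So we may assume that two of the circuits
  are nontrivial.  Applying Lemma~\ref{lem:ring}(e) again and
  relabelling, we may assume that $C_i$ is clean, $C_l$ is nontrivial,
  and $l\ne i$.

  By Lemma~\ref{lem:ring}(d), the sets $C_m\cap(D_{m-1}\cup D_m)$ with
  $m\ne l$ are disjoint from each other and from $C_l$.  Each has at
  least two elements, and at least four if $C_m$ is clean.  Thus,
  $|C_l|\leq r+s-4-2(s-2)=r-s$.  If $k=2$, then $|C_l|\leq
  r+s-4(s-1)$.
\end{proof}

Our girth hypotheses will force $s=2$, so we fix notation for that
case.  Write $a,b,c,d$ for $x_1,y_2,x_2,y_1$, respectively, and set
\begin{equation*}
  X(a,b)=C_1,\qquad Y(c,d)=C_2,\qquad \Phi(a,d)=D_1,\qquad
  \Psi(b,c)=D_2.
\end{equation*}
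By Lemma~\ref{lem:swap}, each corner can be replaced by its primed
version.  This gives sixteen \emph{choices} of corners, and for each
choice, circuits $X,Y$ and cocircuits $\Phi,\Psi$.  We may interchange
the roles of $X$ and $Y$, of $\Phi$ and $\Psi$, and of any corner $w$
and $w'$.

The elements $a$, $a'$, and $b$ are parallel in $N/I$, so
$I\cup\{a,a'\}$ contains a unique circuit, $R_a$.  Define $R_b$,
$R_c$, and $R_d$ likewise.  These circuits are nontrivial by
Lemma~\ref{lem:swap}(a).  Since $|I|=r-2$, any of the circuits $X$,
$Y$, $R_w$ that omits $m$ elements of $I$ has size $r-m$.  The
following properties and their symmetric versions hold for every
choice.
\begin{enumerate}
\item[(P1)] The set $X\cap Y$ is disjoint from $\Phi\cup\Psi$.
\item[(P2)] At least one of $X$ and $Y$ is clean.  If $k=2$, both are.
\item[(P3)] Neither $a'$ nor $d'$ is in $\Phi(a,d)$.
\item[(P4)] Each of $R_a$, $X(a,b)$, and $X(a',b)$ is contained in the
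  union of the other two.
\item[(P5)] The circuit $R_a$ is disjoint from $Y\cap\Psi$.
\end{enumerate}
Indeed, (P1) and (P2) come from Lemma~\ref{lem:ring}, and (P3) holds
since $a',d'\in I_{h_1}$.  Property (P4) holds since $I\cup\{a,a',b\}$
has nullity two.  For (P5), note that by (P1) an element of $Y\cap
\Psi(b,c)$ is in neither $X(a,b)$ nor $X(a',b)$, and apply (P4).  The
symmetric versions of (P5) say that $R_b$ avoids $Y\cap\Phi$, that
$R_c$ avoids $X\cap\Phi$, and that $R_d$ avoids $X\cap\Psi$.

\section{Proofs of Conjectures~\ref{conj:farber}--\ref{conj:white2} in
  the Case of Large Girth}\label{sec:proofs}

Given $M$ and $S$ for which $G'_M(S)$ has a vertex, form $N$ by
replacing each element of $M$ by as many parallel copies as it has in
$S$.  Each vertex of $G'_M(S)$ lifts to a partition of $N$.  A
symmetric exchange in $N$ either projects to an edge of $G'_M(S)$ or
leaves the projection unchanged.  So $G'_M(S)$ is connected if all
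partitions of $N$ are equivalent.  Also, $N$ has the same rank as $M$,
and each nontrivial circuit of $N$ has the size of a nontrivial
circuit of $M$.

We start with Conjecture~\ref{conj:white2}.

\begin{thm}\label{thm:white}
  Let $M$ have rank $r$.  If every nontrivial circuit of $M$ has at
  least $r-2$ elements, then Conjectures~\ref{conj:white}
  and~\ref{conj:white2} hold for $M$.
\end{thm}

\begin{proof}
  Assume that $N$ has inequivalent partitions.  By
  Lemma~\ref{lem:two}, we have $s=2$.  Any nontrivial circuit among
  $X$, $Y$, and the $R_w$ omits at most two elements of $I$.  We let
  $\bar c$ range over $\{c,c'\}$.

  We first show that if $X=X(a,b)$ is nontrivial and both circuits
  $Y(\bar c,d)$ are clean, then the following hold, with
  $\Phi=\Phi(a,d)$.
  \begin{enumerate}
  \item[(A)] $I-X=\{p,q\}$, where $q\in \Phi$ and $p\notin\Phi$.
  \item[(B)] Each set $X\cap\Psi(b,\bar c)\cap I$ has exactly one
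    element, and that element is not in $\Phi$.
  \item[(C)] Neither circuit $Y(\bar c,d')$ is clean.
  \end{enumerate}
  The sets $Y(\bar c,d)\cap\Phi$ and $Y(\bar c,d)\cap\Psi(b,\bar c)$
  are disjoint, have at least two elements each, and avoid $X$.  Since
  $|I-X|\leq 2$, they are $\{d,q\}$ and $\{\bar c,p\}$, where $p$ and
  $q$ are as in (A).  In particular, $\Psi(b,\bar c)$ contains $p$ but
  neither $q$ nor $d$.

  Now $Y(c',d)$ and $\Psi(b,c)$ share $p$, so they share another
  element $u$.  By (P3), $u\ne c'$, so $u\in X\cap I$.  By (P1), $u$
  is in neither $\Phi$ nor $\Psi(b,c')$.  Likewise, some $u'\in X\cap
  I$ is in $\Psi(b,c')$ but in neither $\Phi$ nor $\Psi(b,c)$.  By
  (P5), the circuit $R_d$ avoids both sets $X\cap\Psi(b,\bar c)$.
  Hence $I-R_d=\{u,u'\}$, and (B) follows.  Also, $p\in
  R_d\cap\Psi(b,\bar c)$, and the only other element that can be in
  this intersection is $d'$.  So $d'\in\Psi(b,\bar c)$.  Since $d'$ is
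  in $Y(\bar c,d')\cap\Phi(a,d')$, we get (C).

  We next show that, in any critical triple,
  \begin{enumerate}
  \item[(D)] if $X$ or $Y$ is nontrivial, then that circuit is clean.
  \end{enumerate}
  Assume instead that $X$ is nontrivial and $e\in X\cap\Phi\cap\Psi$.
  By Lemma~\ref{lem:ring}(c), we can take $b=e$ and let $a$ be any
  other element of $X\cap\Phi$.  Then $b\in X\cap\Phi\cap\Psi(b,\bar
  c)$ for both $\bar c$.  So both circuits $Y(\bar c,d)$ are clean by
  (P2), and (A)--(C) hold.  By (B), $X\cap\Psi\not\subseteq\Phi$.  By
  symmetry, $X\cap\Phi\not\subseteq\Psi$, so we can take
  $a\notin\Psi$.  Then (B) gives $|X\cap\Psi|=2$.  By symmetry again,
  $|X\cap\Phi|=2$.  Thus, with $b=e$, we have $X\cap\Phi=\{a,b\}$, and
  so $\Phi\cap I=\{q\}$.

  We claim that each circuit $Y(\bar c,d')$ omits three elements of
  $I$.  First, $\Phi$ contains neither $\bar c$, as $Y(\bar c,d)$ is
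  clean, nor $d'$, by (P3).  So $Y(\bar c,d')$ omits $q$ by
  orthogonality.  Second, by (P1) it omits the element in (B).  Third,
  by (C) and (P2), the circuit $X$ is clean for the choice $(a,b,\bar
  c,d')$.  Hence $X\cap\Phi(a,d')$ contains an element of $I$ that is
  not in $\Psi(b,\bar c)$, and by (P1) this element is omitted too.
  Therefore neither circuit $Y(\bar c,d')$ is nontrivial, so $d'$ is
  parallel to both $c$ and $c'$.  This contradicts
  Lemma~\ref{lem:swap}(a) and so proves (D).

  To finish, note that a two-element circuit is never clean.  If one
  of the four circuits $X$ and one of the four circuits $Y$ each had
  two elements, then some choice would violate (P2).  So we may assume
  that all four circuits $Y$ are nontrivial.  As $a$ and $a'$ are not
  parallel, we may also assume that $X(a,b)$ is nontrivial.  By (D),
  $Y$ is clean for every choice, contrary to (C).
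\end{proof}

With two bases we can lower the girth by one more.

\begin{thm}\label{thm:pairs}
  Let $M$ have rank $r$.  If every nontrivial circuit of $M$ has at
  least $r-3$ elements, then Conjecture~\ref{conj:white2} holds for
  $M$ when $k=2$.
\end{thm}

\begin{proof}
  Assume that $N$ has inequivalent partitions.  By
  Lemma~\ref{lem:two}, we have $s=2$.  Each of $X$, $Y$, and the $R_w$
  is nontrivial and so omits at most three elements of $I$.  By (P1)
  and (P2), for each choice,
  \begin{equation}\label{eq:three}
    \text{no element is in three of the sets $X$, $Y$, $\Phi$, $\Psi$.}
  \end{equation}
  Since $k=2$, the cocircuits lie in $Z$.  Thus, $\Phi(a,d)\subseteq
  I\cup\{a,d\}$ and $\Psi(b,c)\subseteq I\cup\{b,c\}$.  Each of
  $X\cap\Phi$, $X\cap\Psi$, $Y\cap\Phi$, and $Y\cap\Psi$ meets $I$.

  We first show that
  \begin{enumerate}
  \item[(A)] each $e\in I\cap\Psi(b,c)$ is in $\Psi(b',c)$, in
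    $\Psi(b',c')$, or in one of the four cocircuits $\Phi$.
  \end{enumerate}
  The set $O=(E-Z)\cup\{a,b\}$ is a basis.  Let $C$ be the circuit in
  $O\cup e$.  The cocircuits
  \begin{equation*}
    \Phi(a,d),\quad \Phi(a',d),\quad \Phi(a,d'),\quad \Psi(b',c),\quad
    \Psi(b',c')
  \end{equation*}
  meet $O$ in $\{a\}$, $\{a'\}$, $\{a,d'\}$, $\{b'\}$, and
  $\{b',c'\}$, respectively.  If $e$ is in none of them, then
  orthogonality shows that $C$ avoids $a,a',d',b',c'$, so $|C|\leq
  r-4$.  Since $\Psi(b,c)\cap O=\{b\}$, we have $b\in C$.  As
  $b\notin\cl(I)$, the circuit $C$ is nontrivial.  This contradiction
  proves (A).

  We now fix $c$ and $d$ and drop them from the notation.  Set
  $W=I-Y$, so $|W|\leq 3$.  For each choice of the other two corners,
  $W$ contains an element of $(X\cap\Phi)-\Psi$ and an element of
  $(X\cap\Psi)-\Phi$.  By (P5), the sets $R_a\cap\Psi$ and
  $R_b\cap\Phi$ lie in $W$.  We next show that
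  \begin{enumerate}
  \item[(B)] $R_a$ avoids $\Psi(b)\cup\Psi(b')$, or $R_b$ avoids
    $\Phi(a)\cup\Phi(a')$.
  \end{enumerate}
  If not, we may assume that $R_a$ meets $\Psi(b)$ and $R_b$ meets
  $\Phi(a)$.  Both intersections have at least two elements, so we can
  write $W=\{u,v,z\}$ with
  \begin{equation*}
    \Phi(a)\cap W=\{u,z\}\subseteq R_b \qquad\text{and}\qquad
    \Psi(b)\cap W=\{v,z\}\subseteq R_a.
  \end{equation*}
  By \eqref{eq:three}, $z\notin X(a,b)$.  By (P4), $z$ is in $X(a',b)$
  and $X(a,b')$.  So, by \eqref{eq:three}, $z$ is in neither
  $\Phi(a')$ nor $\Psi(b')$.  For the choice $(a,b')$, the element of
  $W$ in $\Psi-\Phi$ must be $v$, so $v\in\Psi(b')$.  For the choice
  $(a',b')$, the element of $W$ in $\Phi-\Psi$ must then be $u$, so
  $u\notin\Psi(b')$.  Thus, $R_a\cap\Psi(b')=\{v\}$, contrary to
  orthogonality.  This proves (B).

  By symmetry, we may assume that $R_a$ avoids the set
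  $T=I\cap\bigl(\Psi(b)\cup\Psi(b')\bigr)$.  Thus, $|T|\leq 3$, and if
  $|T|=3$, then $T=I-R_a$.  There are two cases.

  First assume that some $p\in T\cap Y$ is in $X(a,b)$ or $X(a,b')$,
  say the latter.  By \eqref{eq:three}, $p\notin\Psi(b')$, so
  $p\in\Psi(b)$, and so $p\notin X(a,b)$.  Take $p'\in I\cap
  Y\cap\Psi(b')$ and $v\in W\cap X(a,b)\cap\Psi(b)$.  Then
  $T=\{p,p',v\}=I-R_a$.  Since $\Psi(b')$ meets $W$, it contains $v$.
  Orthogonality for $X(a,b)$ and $\Psi(b')$ now gives $p'\in X(a,b)$.
  So $p$ is the only element of $I$ in neither $R_a$ nor $X(a,b)$.
  For any choice of the corners $c$ and $d$, the set $Y\cap\Psi(b)$
  contains an element of $I$, and by (P1) and (P5) that element is
  $p$.  Thus, $p$ is in all four circuits $Y$.  By (P4), it is in
  $X(a',b')$ as well as $X(a,b')$.  By \eqref{eq:three}, $p$ is in
  none of the four cocircuits $\Phi$, and in neither $\Psi(b',c)$ nor
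  $\Psi(b',c')$.  This contradicts (A).

  Now assume that $T\cap Y$ avoids $X(a,b)$ and $X(a,b')$.  Fix $p\in
  T\cap Y$.  By (P4), $p\notin R_b$.  Each of $X(a,b)\cap\Psi(b)$ and
  $X(a,b')\cap\Psi(b')$ meets $T\cap W$.  If $T\cap W$ had only one
  element, then it would be the only element of $X(a,b)\cap\Psi(b')$.
  So $T=\{p,v_1,v_2\}=I-R_a$ with $v_1,v_2\in W$.

  Take $q\in I\cap Y\cap\Phi(a)$ and $q'\in I\cap Y\cap\Phi(a')$.  By
  \eqref{eq:three}, neither is in $T$, and $q\notin X(a,b)$.  Hence
  $q\in R_a$, so $q\in X(a',b)$ by (P4).  Since $q'\notin X(a',b)$, we
  have $q\ne q'$.  By (P5), $R_b$ omits $q$ and $q'$, so
  $I-R_b=\{p,q,q'\}$ and $W\subseteq R_b$.  Therefore $R_b$ meets
  $\Phi(a)$, and so $\Phi(a)$ contains at least two elements of $W$.
  We may assume that $v_1\in\Phi(a)$ and, interchanging $b$ and $b'$
  if needed, that $v_1\in\Psi(b)$.  Then $v_1\notin X(a,b)$, so
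  $v_1\in X(a,b')$ by (P4), so $v_1\notin\Psi(b')$ by
  \eqref{eq:three}.  It follows that $v_2$ is in both $X(a,b)$ and
  $\Psi(b')$, and that it is the only such element.  This contradicts
  orthogonality.
\end{proof}

We now turn to Conjecture~\ref{conj:farber}.  Let $K$ be the set of
coloops of the union $M\vee M$.  T.~Hanaka, Y.~Iwamasa, Y.~Kobayashi,
Y.~Okada, and R.~Saito~\cite[Theorem~3]{hanaka} showed that vertices
$(A_1,A_2,A_3)$ and $(B_1,B_2,B_3)$ of $G(M)$ are joined by switches
that involve the third part if and only if $A_i\cap K=B_i\cap K$ for
$i=1,2$.  Set $F=E(M)-K$.  By the rank formula for unions, the cyclic
set $F$ has rank $2\,r(F)$ in $M\vee M$.  So, for each vertex and for
$i=1,2$, the set $A_i\cap F$ is a basis of $M|F$ and $A_i\cap K$ is a
basis of $M/F$; also, $K\subseteq A_1\cup A_2$.

\begin{lemma}\label{lem:reduce}
  Assume that, for all disjoint bases $A_1$ and $A_2$ of $M$, the
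  graph $G(M|(A_1\cup A_2))$ is connected.  Then $G(M)$ is connected.
\end{lemma}

\begin{proof}
  Given vertices $(A_1,A_2,A_3)$ and $(B_1,B_2,B_3)$, set
  $A'_i=(A_i\cap F)\cup(B_i\cap K)$ for $i=1,2$.  These are disjoint
  bases with union $A_1\cup A_2$.  So $(A'_1,A'_2,A_3)$ is joined to
  the first vertex by the hypothesis, and to the second by the theorem
  just quoted.
\end{proof}

Theorem~\ref{thm:pairs}, its dual, and Lemma~\ref{lem:reduce} give the
next result.

\begin{thm}\label{thm:farber}
  Let $M$ have rank $r$.  If every nontrivial circuit of $M$ has at
  least $r-3$ elements, then Conjecture~\ref{conj:farber} holds for
  $M$ and for $M^*$.
\end{thm}

The last theorem in this section allows circuits and cocircuits that
both have only about $r/2$ elements.

\begin{thm}\label{thm:sum}
  Conjecture~\ref{conj:farber} holds for every rank-$r$ matroid $M$
  with $g(M)+g(M^*)\geq r+3$.
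\end{thm}

\begin{proof}
  Assume that $G(M)$ is disconnected.  First let $|E(M)|>2r$.
  By~\cite{hanaka}, $K\ne\emptyset$.  Since $|K|=2(r-r(F))$, we have
  $|F|>2\,r(F)$, so $g(M)\leq r(F)+1$.  The matroid $M/F$ has positive
  corank $r-r(F)$, so $g(M^*)\leq r-r(F)+1$.  The sum is at most
  $r+2$.

  Now let $|E(M)|=2r$.  Apply Lemma~\ref{lem:ring} with $N=M$ and
  $k=2$.  The $2s$ sets in the cyclic sequence
  $C_1,D_1,C_2,D_2,\ldots,C_s,D_s$ all lie in $Z$.  By
  Lemma~\ref{lem:ring}(d), an element that is in two consecutive sets
  is in no others, and by orthogonality there are at least $4s$ such
  elements.  Every other element of $Z$ is in at most $s$ of the sets.
  Since $|Z|=r+s$ and $s\geq 2$, adding the sizes of the sets gives
  \begin{equation*}
    s\,\bigl(g(M)+g(M^*)\bigr)\leq 8s+s\,(r+s-4s).
  \end{equation*}
  Thus, $g(M)+g(M^*)\leq r+8-3s\leq r+2$.
\end{proof}

\section{How Much Girth Is Needed}\label{sec:sharp}

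Larson's matroid $L$ has rank nine and eighteen elements, and
Conjectures~\ref{conj:farber}--\ref{conj:white2} fail for it, the last
two already with $k=2$~\cite{larson}.  His block representation shows
that $L$ has girth four, and his circulant representation shows that
$L$ is isomorphic to its dual.  So $r-3$ cannot be replaced by $r-5$
in Theorem~\ref{thm:pairs} or~\ref{thm:farber}, and $r+3$ cannot be
replaced by $r-1$ in Theorem~\ref{thm:sum}.

This is not confined to small rank.  Let $M$ be the free
product~\cite{cs} of $U_{m,2m}$ and $L$.  It has rank $r=m+9$, and its
bases are the $r$-sets that span $L$ and have at most $m$ elements in
$U_{m,2m}$.  Every $m$-set is independent and the complement of every
$3$-set is spanning, so $g(M)\geq r-8$ and $g(M)+g(M^*)\geq r-4$.
Complementary bases of $M$ each have exactly $m$ elements in
$U_{m,2m}$.  Thus, $G(M)$ is the Cartesian product of $G(U_{m,2m})$
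and $G(L)$, and so is disconnected.  In every rank $r\geq 9$, then,
the bounds in Section~\ref{sec:proofs} are optimal up to an additive
constant.

The best statement that $L$ leaves possible is that all three
conjectures hold whenever $g(M)\geq r-4$.  We have neither proven nor
refuted it.  For two bases, the next result confines any
counterexample to small rank.

\begin{thm}\label{thm:large}
  Conjecture~\ref{conj:farber} holds for every matroid of rank $r\geq
  19$ and girth at least $r-4$.
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:reduce}, we may assume that the matroid is a union
  $N$ of two disjoint bases and has inequivalent partitions.  By
  Lemma~\ref{lem:two}, $s=2$.  Let $e\in I$, and let $C$ be the
  circuit in $O\cup e$, where $O=(E-Z)\cup\{a,b\}$.

  If $e$ is in none of the eight cocircuits $\Phi$ and $\Psi$, then,
  as in the proof of Theorem~\ref{thm:pairs}, the circuit $C$ avoids
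  $a,a',d',b,b',c'$.  This gives $|C|\leq r-5$, which is impossible.
  So, by symmetry, we may assume that $e\in\Phi(a,d)$, and hence $a\in
  C$.  If $e$ were in none of the other three cocircuits $\Phi$, then
  $C$ would avoid $a'$ and $d'$ and so would meet $\Phi(a,d')$ in just
  $a$.  Thus, each element of $I$ is in $\Phi\cup\Psi$ for at least
  eight of the sixteen choices.  On the other hand, \eqref{eq:three}
  gives
  \begin{equation*}
    |I\cap(\Phi\cup\Psi)|\leq |I-X|+|I-Y|\leq 8
  \end{equation*}
  for each choice.  Therefore $r-2=|I|\leq 16$.
\end{proof}

To close, note that contracting the elements common to two bases, and
deleting those in neither, preserves the condition $g(M)\geq r(M)-4$.
So, by Theorem~\ref{thm:large}, whether the case $k=2$ of
Conjecture~\ref{conj:white2} holds for all $5$-paving matroids is a
question about finitely many matroids, those of rank $r\leq 18$ on
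$2r$ elements.

\end{document}
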